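\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbf E}
\newcommand{\E}{\mathbb E}
\newcommand{\bp}{\mathbf p}
\newcommand{\ord}{\operatorname{ord}}

\title{Long periodic runs of consecutive sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sums of two squares, $k$-tuples conjecture, Sieve methods, Transference}

\begin{document}

\begin{abstract}
Hooley proved that any three integers $h_1,h_2,h_3$ have infinitely many translates made up of sums of two squares. We show that these translates contain arbitrarily long arithmetic progressions with a fixed common difference. Precisely, for every $m$ there is a $d$ such that, for infinitely many $n$, the $3m$ integers $n+h_i+ld$ with $1\le i\le 3$ and $0\le l<m$ are consecutive sums of two squares. Allowing $d$ to range over a finite set, we find $x^{1-o(1)}$ such $n\le x$ for every large $x$.
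\end{abstract}
\maketitle

\section{Introduction}

The theorem of Green and Tao \cite{GT} provides arithmetic progressions of primes of every length. It does not provide infinitely many progressions with the \emph{same} common difference. That would be a case of the prime $k$-tuples conjecture, and it is open for progressions of length three.

This paper concerns the corresponding problem for the set
\[\bE=\{a^2+b^2:a,b\in\Z\}=\{E_1<E_2<\cdots\}.\]
Freiberg, Kurlberg, and Rosenzweig \cite{FKR} conjectured that if no congruence forbids it, a set $\mathcal H$ of $k$ integers satisfies $n+\mathcal H\subset\bE$ for infinitely many $n$, and indeed for $\asymp x(\log x)^{-k/2}$ integers $n\le x$. Hooley \cite{Hooley} proved infinitude for $k=3$ by means of ternary quadratic forms, and Br\"udern and Dietmann \cite{BD} made the three terms consecutive in $\bE$. Kimmel and Kuperberg \cite{KK1} showed that three consecutive terms can lie in any three residue classes that meet $\bE$. Building on McGrath \cite{McGrath}, they also found long runs with residues $[a,\dots,a,b,\dots,b]$, and later showed that these have positive density \cite{KK2}.

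The two methods in these works have complementary limitations. The sieve finds many sums of two squares in a bounded interval, but it cannot arrange them in a prescribed shape. Algebraic constructions prescribe the shape, but for $k\ge4$ they apply to special sets, and they produce few $n$. For instance, any set of squares satisfies the conjecture trivially, but no four squares are in arithmetic progression. We refer to Freiberg \cite{Freiberg} for a recent account. He proves the lower bound $x^{1/2-\varepsilon}$ for triples, and reports that the best bound is in a preprint of Iyer and Claude, which we have not seen.

We show that any triple can be repeated any number of times with a fixed period. Call a class $a \bmod q$ \emph{admissible} for $h_1,h_2,h_3$ if, for every prime $p$, there is an $n\in a+q\Z_p$ for which each $n+h_i$ is a nonzero sum of two squares in $\Z_p$. For $q=1$ this holds for every triple \cite[Theorem 3.2 and Corollary 3.3]{Freiberg}.

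\begin{theorem}\label{thm:main}
Let $h_1<h_2<h_3$ be integers, let $a\bmod q$ be admissible for them, and let $m\ge1$. There is a constant $d_0$ with the following property. For every large $x$ there is a multiple $d$ of $q$, with $h_3-h_1<d\le d_0$, such that
\[n+h_i+ld\qquad(1\le i\le3,\quad 0\le l<m)\]
are $3m$ consecutive sums of two squares for at least $x\exp(-(\log x)^{1/3})$ positive integers $n\le x$ with $n\equiv a\bmod q$.
\end{theorem}

One value of $d$ must serve for arbitrarily large $x$. Thus every triple lies in arbitrarily long periodic tuples that satisfy the qualitative $k$-tuples conjecture, with the predicted power of $x$ along a sequence of scales. For example, there is a $d$ such that $\bE$ infinitely often contains $n,n+1,n+2$ together with the next thousand translates of this triple by $d$.

Let $N(x;q,\mathbf a)$ count the $E_n\le x$ that begin a run with residues $\mathbf a$ modulo $q$.

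\begin{corollary}\label{cor}
Let $m\ge1$.
\begin{enumerate}[(a)]
\item For any $g_1,g_2\ge1$ there is a $g_3$ such that the block $g_1,g_2,g_3$, repeated $m$ times, occurs infinitely often in the sequence of gaps $E_{n+1}-E_n$.
\item If the classes $a,b,c\bmod q$ each meet $\bE$, and $\mathbf a$ is the block $[a,b,c]$ repeated $m$ times, then $N(x;q,\mathbf a)\ge x^{1-o(1)}$.
\end{enumerate}
\end{corollary}

For (a), use the triple $0,g_1,g_1+g_2$ with $m+1$ repetitions. For (b), let the $h_i$ be positive elements of $\bE$ in the three classes, so that $0\bmod q$ is admissible.

The proof starts from the identity
\begin{equation}\label{eq:idea}
\frac{y+A}{b}+v=(y+bv)\cdot\frac{1+A/(y+bv)}{b}.
\end{equation}
If every $y+bv$ lies in $\bE$, it turns an additive pattern of shifts $v$ into the multiplicative pattern $A/(y+bv)$. The Green--Tao theorem supplies many such $y$ for a single $b$, and the dilations that they define commute. We prove a transference principle for commuting transformations, which replaces the sparse set $\bE$ by a bounded function of $v$. A density theorem cannot find the triple in this model, because the $n+h_i$ lie in different residue classes and the model may treat those classes differently. We use instead the constant in the half-dimensional sieve. It shows that the relevant part of the model is supported on nearly half of the shifts at least, which is enough for Kneser's theorem to produce triples. Szemer\'edi's theorem then repeats them.

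Several ingredients are borrowed. Transference and the treatment of products of dual functions come from \cite{GT}, and the $\sigma$-algebra in Section \ref{sec:model} follows Host and Kra \cite{HK} and Szegedy \cite{Szegedy}. Long iterations of Cauchy--Schwarz, as in Lemma \ref{lem:cs}, were used for other linear systems by Manners \cite{Manners}. The factorization \eqref{eq:idea} with $b=1$ underlies Maier's matrix method, applied to $\bE$ in \cite{BW}. The shifts in Section \ref{sec:main} descend from Heath-Brown's special sets \cite{HB}. Sumset inequalities were used to find three-term patterns in dense multiplicative sets by Tao and Ter\"av\"ainen \cite{TT}.

Theorem \ref{thm:main} falls short of the full $k$-tuples conjecture. We cannot prescribe $d$, and our compactness argument gives no bound for $d_0$. The sieve constants are also too weak to replace the triple by an arbitrary quadruple.

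\section{Progressions of triples: proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Notation}
We write $\E$ for an average. A \emph{system} consists of finite sets $V,X,Y$ and commuting permutations $S_{v,y}$ of $X$, for $v\in V$ and $y\in Y$. Given a finite set $I$, a tuple $\mathbf y\in Y^I$, and $\bp\in V^I$, put
\[\xi_{\bp}=\Big(\prod_{c\in I}S_{p_c,y_c}\Big)\xi\qquad(\xi\in X).\]
A function $\nu:V\times X\to[0,\infty)$ is \emph{$k$-pseudorandom with error $\eta$} if
\[\Big|\E_{\xi\in X,\,\mathbf y\in Y^I}\prod_{\bp\in\Pi}\nu(v_{\bp},\xi_{\bp})-1\Big|\le\eta\]
whenever $|I|\le k$, the set $\Pi\subset V^I$ has at most $k$ elements, and the $v_{\bp}\in V$ are arbitrary.

We will use sequences of systems indexed by the large primes $K$, and suppress the index. In this section and Section \ref{sec:model}, limits are taken along a fixed nonprincipal ultrafilter, implied constants are independent of $K$, and ``$k$-pseudorandom'' means with error $o(1)$. Let $\Omega$ and $\Omega_0$ be the ultraproducts of $X\times Y\times V$ and $V\times X$, with their Loeb probability measures. A uniformly bounded sequence of functions defines an element of $L^\infty$, every element arises in this way, and integrals are limits of averages. All functions are real. We regard a function $\phi$ on $V\times X$ as the function $(\xi,y,v)\mapsto\phi(v,S_{v,y}\xi)$. This embeds $L^2(\Omega_0)$ isometrically in $L^2(\Omega)$.

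A \emph{pattern} $\pi$ is a sequence of probability distributions on $k$-tuples of distinct elements of $V$, with $k\ge2$ fixed, in which each entry takes each value with probability $O(1/|V|)$. Put
\[\Lambda_\pi(f_1,\dots,f_k)=\lim\E_{\xi,y}\,\E_{(v_1,\dots,v_k)\sim\pi}\prod_{i=1}^k f_i(\xi,y,v_i),\]
and $\Lambda_\pi(f)=\Lambda_\pi(f,\dots,f)$. This form is well defined on $L^\infty(\Omega)$, and there it is continuous in each argument for the $L^2$ norm.

Suppose that an abelian group acts freely on $V$, and let $\Theta=(A_1,\dots,A_s)$ be a list of subgroups whose orders tend to infinity. The associated Gowers box seminorm on $L^\infty(\Omega)$ is given by
\[\|f\|_\Theta^{2^s}=\lim\E_{\xi,y,v}\,\E_{\mathbf a\in A_1\times\dots\times A_s}\prod_{\epsilon\in\{0,1\}^s}f(\xi,y,v+\epsilon\cdot\mathbf a).\]
It does not decrease when the list is extended. We say that $\Theta$ \emph{controls} $\pi$ if $\Lambda_\pi(f_1,\dots,f_k)=0$ whenever the $f_i$ are bounded and some $\|f_i\|_\Theta=0$.

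Finally, for a finite set $V\subset\Z$, a class $N_0\bmod M_0$ is \emph{good} if $M_0$ is divisible by $2$ and by all primes up to $|V|$, and if, for all $v\in V$ and $p\mid M_0$, the integer $N_0+v$ is a sum of two squares in $\Z_p$ with $\ord_p(N_0+v)\le\ord_p(M_0)-2$.

\subsection{Two propositions}
The first proposition contains the sieve theory.

\begin{proposition}\label{prop:sieve}
There are absolute constants $C_1,C_2,\dots$ with the following property. Let $V\subset\Z$ be finite, let $N_0\bmod M_0$ be good, and let $K\ge4$. For all large $x$ there are a system $(V,X,Y,S)$ and nonnegative functions $F,G_2,G_4,\nu_1,\dots,\nu_K$ on $V\times X$ such that the following hold, with all errors at most $1/K$.
\begin{enumerate}[(i)]
\item Each $\nu_k$ is $k$-pseudorandom, and each of $1,F,G_2,G_4,\nu_1,\dots,\nu_k$ is at most $C_k\nu_k$.
\item The functions $F$, $G_2$, $G_4$ are respectively $1$-, $2$-, and $4$-pseudorandom, and
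\[F\le1.43\,G_2,\qquad F\le2.02\,G_4.\]
\item If $V'\subset V$, $|V'|\le K$, and $\E_{\xi,y}\prod_{v\in V'}F(v,S_{v,y}\xi)\ge1/K$, then $N+V'$ is a set of consecutive sums of two squares for at least $x\exp(-(\log x)^{1/3})$ integers $N\equiv N_0\bmod M_0$ in $[\sqrt x,x/2]$.
\end{enumerate}
\end{proposition}

The second is the transference principle. Given a sequence of systems with $k$-pseudorandom functions $\nu_k$ satisfying $1\ll\nu_1\ll\nu_2\ll\cdots$, call a function $F$ on $V\times X$ \emph{tame} if $0\le F\ll\nu_k$ for some $k$.

\begin{proposition}\label{prop:model}
For every $\Theta$ there is an additive, positively homogeneous map $F\mapsto F^*$ from tame functions to nonnegative elements of $L^\infty(\Omega)$, with $1^*=1$, such that:
\begin{enumerate}[(i)]
\item $\Lambda_\pi(F_1,\dots,F_k)=\Lambda_\pi(F_1^*,\dots,F_k^*)$ for every pattern $\pi$ controlled by $\Theta$;
\item if $\|F^*-1\|_\Theta=0$, then $F^*=1$.
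\end{enumerate}
\end{proposition}

Note that $F\le G$ implies $F^*\le G^*$, since $G-F$ is then tame.

\subsection{Proof of Theorem \ref{thm:main}}
We deduce the theorem from these propositions, which are proved in Sections \ref{sec:sieve} and \ref{sec:model}. We may assume that $m\ge3$.

\medskip\noindent\textbf{Step 1: the shifts.}
Let $K$ be a large prime, let $U=\{1,\dots,K^4\}$, and let
\[\Delta=\{\alpha\in\Z^3:|\alpha_i|<K/2,\ \alpha_1+\alpha_2+\alpha_3=0\},\qquad|\Delta|\ge3K^2/4.\]
For $u\in U^3$, let $u_{-i}$ be $u$ with its $i$th entry deleted. We claim that there is a map $u\mapsto\alpha(u)$ from $U^3$ to $\Delta$ with two properties. First,
\begin{equation}\label{eq:sample}
\Big|\E_u\prod_{i=1}^3\phi_i(u_{-i},\alpha_i(u))-\E_u\E_{\alpha\in\Delta}\prod_{i=1}^3\phi_i(u_{-i},\alpha_i)\Big|\le\frac1K
\end{equation}
for all $\phi_i$ with values in $[-1,1]$. Second, for fixed $i$ and $u_{-i}$, the entry $\alpha_i(u)$ takes each value for at most a proportion $3/K$ of the $u_i$.

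To see this, choose the $\alpha(u)$ independently and uniformly. It suffices to check \eqref{eq:sample} for the $2^{3K^9}$ choices of $\pm1$-valued functions, and by Hoeffding's inequality each fails with probability at most $2\exp(-K^{10}/2)$. Likewise, the second property fails with probability at most $3K^9\exp(-2K^2)$.

Let $V$ be the set of tuples $(i,u_{-i},\alpha,j)$ with $1\le i\le3$, $u_{-i}\in U^2$, and $\alpha,j\in\Z/K\Z$. We use representatives $|\alpha|<K/2$ and $0\le j<K$. We now embed $V$ in $\Z$. For a large integer $B$, put
\[P_u(Z)=\sum_{i=1}^3(Z-h_i)B^{3u_i+i}+\sum_{i=1}^3\alpha_i(u)\prod_{i'\ne i}(Z-h_{i'}).\]
Since $\sum\alpha_i(u)=0$, we have $P_u(Z)=P_u(0)+e_uZ$. Also $P_u(h_i)=P(i,u_{-i},\alpha_i(u))$, where
\[P(i,u_{-i},\alpha)=\sum_{i'\ne i}(h_i-h_{i'})B^{3u_{i'}+i'}+\alpha\prod_{i'\ne i}(h_i-h_{i'}).\]
For large $B$, the $e_u$ are distinct positive integers and each $P(i,\cdot,\cdot)$ is injective.

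By admissibility, there are a multiple $W>h_3-h_1$ of $q$ and of all primes up to $|V|$, and an integer $n_0\equiv a\bmod q$, such that for every $p\mid W$ each $n_0+h_i$ is a sum of two squares in $\Z_p$ of valuation at most $\ord_p(W)-2$. The primes $1\bmod W$ contain arbitrarily long progressions \cite{GT}. So we can choose $p_0\equiv1\bmod W$ and a positive multiple $W_1$ of $W$ such that all the numbers $D_u=p_0+W_1e_u$ are prime. Let $W_2$ be a large multiple of $W\prod_uD_u$, and identify $(i,u_{-i},\alpha,j)$ with the integer
\[p_0h_i+W_1P(i,u_{-i},\alpha)+W_2j\equiv h_i\bmod W.\]
This identification is injective, and under it
\begin{equation}\label{eq:edge}
(i,u_{-i},\alpha_i(u),j)=W_1P_u(0)+D_uh_i+W_2j.
\end{equation}
Choose a large integer $N_0$ with $N_0\equiv n_0\bmod W$ and $N_0\equiv-W_1P_u(0)\bmod D_u$ for all $u$. Since $D_u\equiv1\bmod4$, the class $N_0\bmod M_0$ is good when $M_0$ is $W$ times a high power of $\prod_uD_u$.

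Suppose that the theorem is false. Then for each $K$ we can choose $x$, large enough for Proposition \ref{prop:sieve}, such that the conclusion fails at $x$ for every $d\le KW_2$. This gives a sequence of systems to which Proposition \ref{prop:model} applies.

\medskip\noindent\textbf{Step 2: the patterns.}
The group $(\Z/K\Z)^2$ acts on $V$ by translating $(\alpha,j)$. Let $A'$ and $A''$ be the subgroups that move only $\alpha$ and only $j$. Let $\Theta_1=(A',A')$, and let $\Theta_m$ be $\Theta_1$ followed by $m-1$ copies of $A''$. Define
\begin{align*}
\pi_1&:\ \big((i,u_{-i},\alpha_i(u),j)\big)_{1\le i\le3},&&0\le j<K/2,\\
\pi_m&:\ \big((i,u_{-i},\alpha_i(u),j+lc)\big)_{1\le i\le3,\ 0\le l<m},&&j,c\in\Z/K\Z,\ c\ne0,
\end{align*}
with $u,j,c$ uniform. These are patterns by the second property of $\alpha(u)$. By \eqref{eq:sample}, when evaluating their forms on bounded functions we may replace $\alpha(u)$ by an independent uniform $\alpha\in\Delta$.

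We check that $\Theta_m$ controls $\pi_m$. By symmetry it suffices to consider an entry with $i=1$ and $l=l_0$. Within the solutions of $\alpha_1+\alpha_2+\alpha_3\equiv0\bmod K$, the set $\Delta$ is cut out by $|\alpha_2+\alpha_3|<K/2$. Up to any fixed error in $L^1$, this condition is a sum of boundedly many products of a bounded function of $\alpha_2$ and one of $\alpha_3$. These can be absorbed into other entries. So we may average over all solutions of the congruence, and we may allow $c=0$.

Now translate $(\alpha_1,\alpha_2)$ by $(a_1,-a_1)$ and $(\alpha_1,\alpha_3)$ by $(a_2,-a_2)$. For each $l\ne l_0$, translate $(j,c)$ so that $j+lc$ is fixed and $j+l_0c$ moves by a new variable. The chosen entry moves by the sum of these $m+1$ variables, and every other entry is independent of one of them. Applying Cauchy--Schwarz in each variable gives the claim. In the same way $\Theta_1$, and hence $\Theta_m$, controls $\pi_1$.

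\medskip\noindent\textbf{Step 3: there are many triples.}
We show that
\begin{equation}\label{eq:triples}
\Lambda_{\pi_1}(F)>0.
\end{equation}
Apply Proposition \ref{prop:model} with $\Theta_1$, and put $f=F^*$ and $g=G_2^*$. The pattern of nondegenerate parallelograms $(v,v+a_1,v+a_2,v+a_1+a_2)$, with $a_1,a_2\in A'$, is controlled by $\Theta_1$. Since $G_4$ is $4$-pseudorandom, expanding gives $\|G_4^*-1\|_{\Theta_1}=0$. Thus $G_4^*=1$, and
\[0\le f\le2.02,\qquad f\le1.43\,g.\]

Fix $R\ge1$, and let $\rho\in A'$ be uniform in $[1,K/R]$. For a fixed integer $r\ne0$, the pattern $(v,v+r\rho)$ with $v$ uniform is controlled by $\Theta_1$. Indeed, Fourier expansion in $\alpha$ bounds its form by $O(R^{1/2}\|f_1\|_{\Theta_1}\|f_2\|_{\Theta_1})$. Since $G_2$ is $2$-pseudorandom, the bounded variables $g(v+r\rho)-1$, for $r\in\Z$, are therefore orthogonal. Hence
\begin{equation}\label{eq:local}
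\lim\E_{\xi,y,v,\rho}\max\Big(0,\ \frac1L\sum_{r=1}^{L}f(\xi,y,v+2r\rho)-1.43\Big)\ll L^{-1/2},
\end{equation}
uniformly in $R$.

Choose $\xi$, $y$, $u$, $\alpha\in\Delta$, $j<K/2$, and $\rho$ uniformly, and put
\[Z_i(r)=f\big(\xi,y,(i,u_{-i},\alpha_i+r\rho,j)\big)\qquad(1\le i\le3,\ r\in\Z).\]
Take the limit of the joint law of these variables in $K$, and then a weak limit as $R\to\infty$. If $r_1+r_2+r_3=0$, then translating $\alpha$ by $(r_1\rho,r_2\rho,r_3\rho)$ changes its law by $O_{r_1,r_2}(1/R)$ in total variation. So the limiting law is invariant under shifting the three sequences $Z_i$ by $r_1,r_2,r_3$. In particular, each $Z_i$ is stationary. It has expectation $1$, since for example $\Lambda_{\pi_1}(f,1,1)=\Lambda_{\pi_1}(F,1,1)=1$.

By Birkhoff's theorem, almost surely $Z_i$ has a mean value $\mu_i$ and its support has a density $\delta_i\ge\mu_i/2.02$. These are the same on the positive and the negative integers. By \eqref{eq:local}, the mean of $Z_i$ on each class modulo $2$ is at most $1.43$.

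Suppose that \eqref{eq:triples} fails. Then $\Lambda_{\pi_1}(f)=0$, so almost surely $Z_1(r_1)Z_2(r_2)Z_3(r_3)=0$ whenever $r_1+r_2+r_3=0$. Fix an outcome with all these properties and with $\mu_1+\mu_2+\mu_3\ge3$. Since each $\mu_i\le1.43$, every $\delta_i$ is positive. Moreover $\delta_1+\delta_2+\delta_3\ge3/2.02>4/3$. Let $R_1,R_2,R_3$ be the sets of $r>0$ at which $Z_1(r)$, $Z_2(r)$, $Z_3(-r)$ respectively are positive. Then $R_1+R_2$ avoids $R_3$, so its lower density is at most
\[1-\delta_3<\delta_1+\delta_2-\tfrac13.\]

Kneser's theorem (\cite{Kneser}; see \cite[Chapter I]{HR}) states that if the lower density of $R_1+R_2$ is less than $\delta_1+\delta_2$, then for some $k$ this sumset eventually coincides with a union of classes modulo $k$ and has density at least $\delta_1+\delta_2-1/k$. Here $k\le2$. Since $\delta_3>0$, the sumset is eventually a single class modulo $2$. So each $R_i$ eventually lies in one class modulo $2$, and $\mu_i\le1.43/2$ for every $i$. This is a contradiction, and \eqref{eq:triples} follows.

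\medskip\noindent\textbf{Step 4: progressions of triples.}
Let $\widetilde F$ be $F$ restricted to $0\le j<K/2$. Apply Proposition \ref{prop:model} with $\Theta_m$, and put $\widetilde f=\widetilde F^*$. Then $\Lambda_{\pi_1}(\widetilde f)=\Lambda_{\pi_1}(F)>0$. So for a positive proportion of $(\xi,y,u)$, the bounded nonnegative function
\[j\mapsto\prod_{i=1}^3\widetilde f\big(\xi,y,(i,u_{-i},\alpha_i(u),j)\big)\]
has mean $\gg1$ on $\Z/K\Z$. By Szemer\'edi's theorem in its averaged form \cite[Proposition 2.3]{GT}, the product of such a function along an $m$-term progression has average $\gg1$. Thus $\Lambda_{\pi_m}(\widetilde F)=\Lambda_{\pi_m}(\widetilde f)>0$.

For some large $K$, there is therefore a tuple $V'$ in the support of $\pi_m$ that satisfies the hypothesis of Proposition \ref{prop:sieve}(iii) and has all its last coordinates in $[0,K/2)$. A progression modulo $K$ in this range is a progression of integers. Reversing it if necessary, we write it as $j+lc$ with $0<c<K$. For each $N$ supplied by Proposition \ref{prop:sieve}(iii), put
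\[n=\frac{N+W_1P_u(0)+W_2j}{D_u},\qquad d=\frac{W_2c}{D_u}.\]
These are integers with $n\equiv n_0\bmod W$, $0<n\le x$, $W\mid d$, and $d\le KW_2$. By \eqref{eq:edge}, the set $N+V'$ consists of the numbers $D_u(n+h_i+ld)$. Since $D_u$ is a prime $1\bmod4$, an integer $t$ lies in $\bE$ if and only if $D_ut$ does. So the $n+h_i+ld$ are consecutive sums of two squares. This contradicts the choice of $x$. \qed

\section{Sieve estimates: proof of Proposition \ref{prop:sieve}}\label{sec:sieve}

In this section $V$, $M_0$, and $K$ are fixed and $x\to\infty$. Put
\[T=\lfloor x\exp(-(\log x)^{1/4})\rfloor,\qquad P=\lfloor(\log T)^{1/10}\rfloor,\qquad w=P^2,\qquad J=100\cdot2^K.\]

\subsection{The system}
We first find the integers $y$ and $b$ in \eqref{eq:idea}.

\begin{lemma}\label{lem:seeds}
There are positive integers $M_0\mid M\mid b$ with $b\le P^J$, $M=P^{o(1)}$, and $\sum_{p\mid b,\,p\nmid M}1/p=o(1)$, and a set $Y$ of at least $P^{J/2}$ integers in one class $y_0\bmod M$, with the following property. For $y\in Y$ and $v\in V$, the integer $y+bv$ is coprime to $b$ and is a product of $J$ primes $p\le P$ with $p\equiv1\bmod4$.
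\end{lemma}

\begin{proof}
We use the following consequence of \cite[Theorem 3.5 and Proposition 9.1]{GT}. Fix $k\ge3$, let $H$ be a large prime, and let $W_0$ be the product of the primes up to a sufficiently slowly growing function of $H$. Put $\varepsilon_k=1/(2^k(k+4)!)$. Consider any set of $\gg W_0H/(\varphi(W_0)\log H)$ integers $n\in[\varepsilon_kH,2\varepsilon_kH]$ for which $W_0n+1$ has no prime factor up to $H^{1/(k2^{k+4})}$. Then this set contains $\gg H^2/(\log H)^k$ progressions of length $k$. Indeed, the pseudorandom measure of \cite{GT} takes a constant value $\asymp_k(\varphi(W_0)/W_0)\log H$ at all such $n$.

Take $H\asymp P^{3J/4}$, and take $k$ odd and large in terms of $J$, $V$, and $M_0$. Use the $n$ for which $W_0n+1$ is a product of $J$ primes $1\bmod4$ in $(P^{1/2},P]$. There are enough of these: choose $J-1$ primes in $[P^{3/4},P^{3/4+1/(8J)}]$, and count the last by the Siegel--Walfisz theorem.

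Some difference $r>0$ is shared by $P^{3J/4-o(1)}$ of the progressions. Put $b=M_0W_0r$, and let $y$ be the value of $W_0n+1$ at the middle term of such a progression. Then each $y+bv$ has the required factorization. Since $b$ has at most $2J$ prime factors above $P^{1/2}$, at most $P^{3J/4-1/2+o(1)}$ of these $y$ share a factor with $b$. We discard them.

Let $M$ be the least common multiple of $M_0$ and the primes $p\mid b$ up to $z_0=\log P/\sqrt{\log\log P}$. Then $M=P^{o(1)}$. The other prime factors of $b$ have reciprocal sum $\ll\log P/(z_0\log z_0)=o(1)$. Finally, keep the most popular class of $y$ modulo $M$.
\end{proof}

Primes not dividing $M_0$ exceed $|V|$, so we may assume that those dividing $M$ divide no $N_0+v$. Put $c_v=\gcd(N_0+v,M)$. By goodness, $c_v\in\bE$, and $(N_0+v)/c_v$ is coprime to $M$ and is $1\bmod4$. Also $M/c_v$ is divisible by $4$ and by every prime factor of $M$.

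Let $\mathcal P$ be the set of primes $p\le P$ with $p\equiv1\bmod4$ and $p\nmid b$. Let $\Gamma$ be the set of integers $\prod_{p\in\mathcal P}p^{e_p}$ with $0\le e_p<P$, made into a group by adding exponents modulo $P$. Our system is
\[X=\{1,\dots,T\}\times\Gamma,\qquad S_{v,y}(t,\gamma)=\big(t,\gamma/(y+bv)\big),\]
where the division takes place in $\Gamma$.

Let $Q$ be the product of the primes $p\le w$ with $p\nmid b$, and let $\bar y_0$ be the inverse of $y_0$ modulo $M$. For $v\in V$ and $\gamma\in\Gamma$, define $\tau\in[0,bM)$ and a linear form $L_{v,\gamma}$ by
\begin{equation}\label{eq:form}
1+Q\gamma\tau\equiv b\bar y_0(N_0+v)\bmod bM,\qquad L_{v,\gamma}(t)=\frac{1+Q\gamma(bMt+\tau)}{bc_v}.
\end{equation}
This form has coprime integer coefficients of size $e^{O(w)}$, and its values are $1\bmod4$. Its leading coefficient $Q\gamma M/c_v$ has no prime factor above $w$. Forms with $\gamma\ne\gamma'$ are not proportional, since otherwise $\gamma-\gamma'=Q\gamma\gamma'(\tau-\tau')$, whereas $0<|\gamma-\gamma'|<\gamma\gamma'$.

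Call $(\gamma,y)$ \emph{interior} if every $y+bv$ divides $\gamma$ in $\Z$. All but a proportion $O(1/P)$ of the pairs are interior. For such a pair, define $\tau\in[0,bM)$ by $Q\gamma\tau\equiv bN_0-y\bmod bM$. Adding $y+bv$ to this congruence and then dividing by $y+bv$, we see that $\tau$ satisfies \eqref{eq:form} for every $(v,\gamma/(y+bv))$. Therefore $N(t)=(y+Q\gamma(bMt+\tau))/b$ satisfies
\begin{equation}\label{eq:identity}
N(t)\equiv N_0\bmod M,\qquad N(t)+v=c_v\,(y+bv)\,L_{v,\gamma/(y+bv)}(t)\quad(v\in V).
\end{equation}

\subsection{The functions}
Let $\mathcal Q$ be the set of primes $p>w$ with $p\equiv3\bmod4$. With $\gamma_0$ denoting Euler's constant, put
\[\sigma(z)=\prod_{p\in\mathcal Q,\ p\le z}\Big(1-\frac1p\Big),\qquad\delta=2\sqrt{e^{\gamma_0}/\pi}\;\sigma(T).\]
Then $\delta\gg(\log T)^{-1/2}$, and $\sigma(T^\theta)\sim\theta^{-1/2}\sigma(T)$ for fixed $\theta>0$. Let $F(v,(t,\gamma))=1/\delta$ if $L_{v,\gamma}(t)$ lies in $\bE$ and has no prime factor in $\mathcal Q$, and let $F=0$ otherwise.

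Iwaniec \cite{Iwaniec} proved that if $4\mid k$, $\gcd(\ell,k)=1$, and $\ell\equiv1\bmod4$, then
\[\#\{n\le H:n\in\bE,\ n\equiv\ell\bmod k\}\sim\frac2k\prod_{\substack{p\mid k\\p\equiv3\bmod4}}\Big(1+\frac1p\Big)\frac{C_{\mathrm{LR}}H}{\sqrt{\log H}},\]
uniformly as $\log k/\log H\to0$. Here $C_{\mathrm{LR}}$ is the Landau--Ramanujan constant. Mertens' theorem and $L(1,\chi_4)=\pi/4$ give
\[\prod_{\substack{p\le T\\p\equiv3\bmod4}}\Big(1+\frac1p\Big)\sim C_{\mathrm{LR}}^{-1}\sqrt{e^{\gamma_0}(\log T)/\pi}.\]
By Lemma \ref{lem:seeds}, the leading coefficient of $L_{v,\gamma}$ is divisible by all primes up to $w$, apart from a set with reciprocal sum $o(1)$. So $L_{v,\gamma}(t)\in\bE$ for $(1+o(1))\delta T$ values of $t\le T$.

Only $o(\delta T)$ of these values are divisible by $p^2$ for some $p\in\mathcal Q$. For $p\le\log T$ this follows from the same formula applied to $L_{v,\gamma}(t)/p^2$, and larger $p$ contribute $O(T/\log T)$ trivially. Hence $F$ is $1$-pseudorandom with error $o(1)$.

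Let $z=T^{2^{-r_*}}$, where $r_*$ is the largest integer for which $z\ge\exp(\sqrt{\log T})$. By a \emph{weight of level $\theta$} we mean a function
\[\omega(n)=1_{n\text{ has no prime factor }p\in\mathcal Q\text{ with }p\le z}\sum_{d\mid n}\lambda(d),\]
where $|\lambda|\le1$ and $\lambda$ is supported on squarefree $d\le T^\theta$ composed of primes of $\mathcal Q$ above $z$. Its \emph{mean} is $\bar\omega=\sigma(z)\sum_d\lambda(d)/d$.

\begin{lemma}\label{lem:corr}
Let $\omega_1,\dots,\omega_k$ be weights with means $\gg1/\log T$, whose levels are fixed and have sum less than $1$. If $\gamma_1,\dots,\gamma_k$ are distinct, then
\[\E_{t\le T}\prod_{i=1}^k\omega_i(L_{v_i,\gamma_i}(t))=(1+o(1))\prod_{i=1}^k\bar\omega_i.\]
For arbitrary $\gamma_i$, the left side is $O((\log T)^{2^k})$.
\end{lemma}

\begin{proof}
If the $\gamma_i$ are distinct, the determinants of pairs of forms are nonzero and of size $e^{O(w)}<z$. So the forms have $k$ distinct roots modulo every $p\in\mathcal Q$, with $O(w/\log w)$ exceptions, all below $z$. The product of the local densities at the primes of $\mathcal Q$ up to $z$ is therefore $\sigma_k=(1+o(1))\sigma(z)^k$.

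Expand the divisor sums. Only pairwise coprime $d_i$ contribute, and they confine $t$ to one class modulo $d_1\cdots d_k$. By the fundamental lemma of the sieve \cite[Chapter 6]{FI}, the proportion of $t\le T$ that lie in this class and survive the primes up to $z$ is
\[\frac{\sigma_k}{d_1\cdots d_k}\big(1+O(e^{-c\sqrt{\log T}})\big)\]
for some $c>0$. The errors have negligible sum, and dropping coprimality afterwards costs $O((\log T)^k/z)$. This proves the first claim.

In general the $d_i$ confine $t$ to at most one class modulo $[d_1,\dots,d_k]$, and $\sum1/[d_1,\dots,d_k]\ll(\log T)^{2^k}$.
\end{proof}

We need majorants that dominate one another, and the Brun--Hooley sieve \cite{FH} provides them. For $1\le i<r_*$, let $\beta_i(n)=\sum\mu(d)$, summed over the $d\mid n$ that are products of at most $2i$ primes of $\mathcal Q\cap(T^{2^{-i-1}},T^{2^{-i}}]$. Then $\beta_i(n)=1$ if $n$ has no prime factor in this set, and $0\le\beta_i(n)\le2^{2^{i+2}}$ for $n\le T^2$.

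Let $\omega_r$ be the weight whose divisor sum is $\prod_{r\le i<r_*}\beta_i$. It has level $\theta_r=\sum_{i\ge r}2i\,2^{-i}$, which tends to $0$ as $r\to\infty$. The primes in each range have reciprocal sum at most $1$, so Bonferroni's inequalities give
\[\sigma(T^{2^{-r}})\le\bar\omega_r\le\big(1+O(1/r!)\big)\sigma(T^{2^{-r}}).\]
Fix a large absolute constant $r_0$, and integers $r_0\le r_1\le r_2\le\cdots$ with $k\theta_{r_k}<1$. Define
\[\nu_k(v,(t,\gamma))=\frac12+\frac{\omega_{r_k}(L_{v,\gamma}(t))}{2\,\bar\omega_{r_k}}.\]

For $\theta\in\{0.495,\,0.247\}$, multiply $\omega_{r_0}$ by the Rosser--Iwaniec upper bound sieve of dimension $1/2$ and level $T^\theta$, applied to the primes of $\mathcal Q\cap(T^{2^{-r_0}},T^\theta)$. The new factor is nonnegative, and it is $O(1)$ on integers up to $T^2$. The upper sieve function in dimension $1/2$ is $2\sqrt{e^{\gamma_0}/(\pi s)}$ for $0<s\le2$ (\cite{Iwaniec}; \cite[Chapters 11 and 14]{FI}). Taking $s=1$, we find that the resulting weight has mean at least $\sigma(T^\theta)$ and at most
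\[\big(1+O(1/r_0!)+o(1)\big)\,2\sqrt{e^{\gamma_0}/\pi}\;\sigma(T^\theta)=\big(1+O(1/r_0!)+o(1)\big)\,\theta^{-1/2}\delta.\]
Let $G_2$ and $G_4$ be these two weights, evaluated at $L_{v,\gamma}(t)$ and divided by their means.

\subsection{Verification of the three properties}
We have $0.495^{-1/2}<1.43$ and $0.247^{-1/2}<2.02$. So the inequalities in (ii) hold if $r_0$ is large. We may also assume that $2(0.495+\theta_{r_0})<1$ and $4(0.247+\theta_{r_0})<1$. The inequalities in (i) follow from the bounds on the $\beta_i$ and from $\bar\omega_r\asymp_r\delta$.

For pseudorandomness, let $\bp\ne\bp'$ in $V^I$, with $p_c\ne p'_c$. Once the other $y$'s are fixed, an equality between the $\Gamma$-coordinates of $\xi_{\bp}$ and $\xi_{\bp'}$ determines $(y_c+bp_c)/(y_c+bp'_c)$ in $\Gamma$. Since $P>2J$, it determines this ratio as a rational number, and hence it determines $y_c$. So such an equality has probability at most $P^{-J/2}$. By Lemma \ref{lem:corr}, these cases contribute $O((\log T)^{2^K+K}P^{-J/2})=o(1)$, and the others contribute $1+o(1)$. This proves (i) and (ii).

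For (iii), note that $\E_t\prod_{v\in V'}F(v,S_{v,y}(t,\gamma))=O(1)$ for every $(\gamma,y)$, by Lemma \ref{lem:corr}. So this average is at least $1/(2K)$ for some interior pair. By \eqref{eq:identity}, we obtain $\gg\delta^{|V'|}T$ values of $t$ with $N(t)+V'\subset\bE$.

Let $v'\notin V'$ be an integer between $\min V'$ and $\max V'$. If $N(t)+v'\in\bE$, then either $p^2\mid N(t)+v'$ for some $p>z$, or $N(t)+v'$ has no prime factor in $\mathcal Q$ above $z$. The first case occurs for $O(T/z)$ values of $t$. For the second, repeat the proof of Lemma \ref{lem:corr} with weights $\omega_r$ of small level and the extra form $N(t)+v'$, sifting this form only by primes above $z$. This shows that the second case occurs for
\[\ll\delta^{|V'|}T\cdot\frac{\delta}{\sigma(z)}\ll\delta^{|V'|}T(\log T)^{-1/4}\]
of our values of $t$. There are boundedly many $v'$, so $N(t)+V'$ is consecutive in $\bE$ for $\gg\delta^{|V'|}T$ values of $t$. Finally, $N(t)\le Te^{O(w)}\le x/2$, and discarding the values below $\sqrt x$ leaves at least $x\exp(-(\log x)^{1/3})$. \qed

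\section{Bounded models: proof of Proposition \ref{prop:model}}\label{sec:model}

\subsection{An iterated Cauchy--Schwarz inequality}
The next lemma is where we use the commutativity of the $S_{v,y}$.

\begin{lemma}\label{lem:cs}
For each $k$ there is a $k'$ such that the following holds. Let $\nu$ be $k'$-pseudorandom, let $\Pi\subset V^I$ with $|I|,|\Pi|\le k$, and let $\bp^0\in\Pi$. Let $\phi_{\bp}$ be functions on $X$ with $\phi_{\bp^0}=\nu(v_{\bp^0},\cdot)-1$ and $|\phi_{\bp}|\le\nu(v_{\bp},\cdot)$ for $\bp\ne\bp^0$. Then, uniformly in these data,
\[\E_{\xi,\mathbf y}\prod_{\bp\in\Pi}\phi_{\bp}(\xi_{\bp})=o(1).\]
\end{lemma}

\begin{proof}
We change the configuration step by step, keeping a marked point $\bp^0$ that carries $\nu-1$. Call a point \emph{known} if it carries a function $\nu\pm1$. We also keep sets $U_c\subset V$ such that $p^0_c\notin U_c$ for every $c$, while each unknown point has $p_c\in U_c$ for some $c$. Initially we take $U_c=\{p_c:\bp\in\Pi\}\setminus\{p^0_c\}$.

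Choose $c$ and $v\in U_c$. After the substitution $\xi\mapsto S_{v,y_c}^{-1}\xi$, the factors with $p_c=v$ do not depend on $y_c$. Bound each of them by the corresponding $\nu+1$. Apply Cauchy--Schwarz with the product of these bounds as a weight, duplicating $y_c$ into $y_c,y_{c'}$. Then substitute $\xi\mapsto S_{v,y_c}S_{v,y_{c'}}\xi$. The square of the old average is at most $O(1)$ times a new average, over a configuration in $V^{I\cup\{c'\}}$ obtained as follows.
\begin{itemize}
\item A point with $p_c=v$ becomes a known point with $(c,c')$-coordinates $(v,v)$.
\item Any other point gives two points carrying its old function, with $(c,c')$-coordinates $(p_c,v)$ and $(v,p_c)$.
\end{itemize}
The other coordinates are unchanged, so the new points are distinct. Mark the first copy of $\bp^0$, and attach the set $U_c\setminus\{v\}$ to both $c$ and $c'$. The required properties of the sets are preserved, and $\sum_c(2^{|U_c|}-1)$ decreases by one.

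After $O_k(1)$ steps all the sets are empty, so all points are known. The final average is a product of factors $\nu\pm1$ at distinct points, including at least one $\nu-1$. It is $o(1)$ by pseudorandomness.
\end{proof}

\subsection{Proof of Proposition \ref{prop:model}}
We first construct a square-integrable model, which may be signed and unbounded. We then show that its structured part is nonnegative and bounded.

\medskip\noindent\textbf{Step 1: a model in $L^2$.}
Let $\mathcal D_k$ consist of the sequences of functions $\Phi$ on $V\times X$ such that each $\Phi(v,\cdot)$ is a convex combination of functions
\[\xi\mapsto\E_y\prod_{i=1}^{l}\phi_i\big(S_{v_i,y}S_{v,y}^{-1}\xi\big).\]
Here $1\le l\le k$, the $v_i$ are distinct and different from $v$, and $|\phi_i|\le C\nu_k(v_i,\cdot)$ for a constant $C$ depending only on $\Phi$. The $\mathcal D_k$ form an increasing sequence of vector spaces. By pseudorandomness $\E\Phi^4=O(1)$, so $\Phi$ defines an element of $L^2(\Omega_0)$ with $\|\Phi\|_2^2=\lim\E\Phi^2$.

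If $k'$ is large in terms of $k$, then Lemma \ref{lem:cs} gives
\begin{equation}\label{eq:orth}
\lim\E(\nu_{k'}-1)\Phi=\lim\E(\nu_{k'}-1)\Phi^2=0\qquad(\Phi\in\mathcal D_k).
\end{equation}
For the second limit, the configuration consists of the marked point $(v,v)$ and points $(v_i,v)$ and $(v,v_i')$. For tame $F$, it follows that
\[|\lim\E F\Phi|^2\le\lim\E F\cdot\lim\E F\Phi^2\ll_{F,k}\|\Phi\|_2^2.\]
So there is an $F^{(k)}\in L^2(\Omega_0)$ with
\begin{equation}\label{eq:riesz}
\lim\E F\Phi=\int F^{(k)}\Phi\qquad(\Phi\in\mathcal D_k).
\end{equation}

\medskip\noindent\textbf{Step 2: the structured $\sigma$-algebra.}
From now on we omit $\xi$ and $y$ from the notation. Let $\mathcal A\subset L^\infty(\Omega)$ be the span of the functions
\[v\mapsto\E_{\mathbf a}\prod_{l}\phi_l(v+\epsilon_l\cdot\mathbf a).\]
Here the product is finite, the $\phi_l$ lie in $L^\infty(\Omega_0)$, the variable $\mathbf a$ runs over a finite product of groups from the list $\Theta$, and the $\epsilon_l$ are vectors of zeros and ones. The space $\mathcal A$ is closed under products, and under forming the dual functions
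\[D\big((\psi_\epsilon)_\epsilon\big)(v)=\E_{\mathbf a\in A_1\times\dots\times A_s}\prod_{\epsilon\in\{0,1\}^s\setminus\{0\}}\psi_\epsilon(v+\epsilon\cdot\mathbf a).\]
Let $\mathcal B\subset\mathcal A$ be the algebra generated by the dual functions of elements of $\mathcal A$, and let $\mathcal Z$ be the $\sigma$-algebra generated by $\mathcal B$. By the Weierstrass and monotone class theorems, every bounded $\mathcal Z$-measurable function is an $L^2$ limit of uniformly bounded elements of $\mathcal B$.

Let $\phi\in L^\infty(\Omega_0)$ and $h=\phi-\E(\phi\mid\mathcal Z)$. Then $h$ is an $L^2$ limit of uniformly bounded elements of $\mathcal A$, so $D(h,\dots,h)$ is $\mathcal Z$-measurable. Hence
\begin{equation}\label{eq:char}
\|\phi-\E(\phi\mid\mathcal Z)\|_\Theta^{2^s}=\int h\,D(h,\dots,h)=0.
\end{equation}

An element $\psi\in\mathcal B$ can be written with all $\epsilon_l\ne0$, and we always use such a representation. Discard the proportion $o(1)$ of $\mathbf a$ for which some $\epsilon_l\cdot\mathbf a=0$, and merge factors at the same point of $V$. We see that $(v,\xi)\mapsto\E_y\psi(S_{v,y}^{-1}\xi,y,v)$ is uniformly within $o(1)$ of an element of $\mathcal D_k$, as soon as $k$ bounds the number of factors. For such $k$, \eqref{eq:riesz} gives
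\begin{equation}\label{eq:test}
\lim\E F\psi=\int F^{(k)}\psi.
\end{equation}

\medskip\noindent\textbf{Step 3: the structured part does not depend on $k$.}
We claim that if $H\in L^2(\Omega_0)$ is orthogonal to $\mathcal D_{2^s}$, then $\E(H\mid\mathcal Z)=0$.

It suffices to show that $\int H\psi=0$ when $\psi$ is a product of dual functions. Translate the averaging variables of all these dual functions by one common $\mathbf a\in A_1\times\dots\times A_s$, and then replace $v$ by $v'=v-a_1-\dots-a_s$. Each factor with $\epsilon_i=1$ becomes independent of $a_i$. So $\int H\psi$ is an expression $I_0$ in the family
\[I_t=\int H(v')\prod_{\epsilon\in\{0,1\}^t\setminus\{0\}}\phi_\epsilon\Big(v'+\sum_{i\le t}\epsilon_i(a_i-a_i')\Big)\prod_{i>t}b_i\qquad(0\le t\le s).\]
Here $\phi_\epsilon\in L^\infty(\Omega_0)$. The integral is over $\xi,y,v,\mathbf a$, the $a_i'\in A_i$, and any auxiliary variables. Each $b_i$ is a bounded function of these that does not depend on $a_i$.

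Every $I_s$ vanishes, by the hypothesis on $H$ and the last paragraph of Step 2. Suppose that every $I_{t+1}$ vanishes. Apply Cauchy--Schwarz to $I_t$, removing $b_{t+1}$ and duplicating $a_{t+1}$. This bounds $I_t^2$ by a constant times an expression of the form $I_{t+1}$, except that one $\phi_\epsilon$ is a second copy of $H$. Replacing that copy by $\phi\in L^\infty(\Omega_0)$ makes the expression vanish, and changes it by $O(\|H\|_2\|H-\phi\|_2)$. This error is arbitrarily small, so $I_t=0$. The claim follows by downward induction.

We may therefore define
\[F^*=\E(F^{(k)}\mid\mathcal Z)\qquad(k\ge2^s),\]
independently of $k$ and of the choice of $F^{(k)}$. This map is additive and positively homogeneous, and $1^*=1$. For $\psi\in\mathcal B$, taking $k$ large in \eqref{eq:test} gives
\[\int F^*\psi^2=\lim\E F\psi^2\ge0.\]
Hence $F^*\ge0$. By \eqref{eq:orth} with $k=2^s$, we have $\nu_{k'}^*=1$ for all large $k'$. Choose such a $k'$ with $F\le C\nu_{k'}$. Then $C-F^*=(C\nu_{k'}-F)^*\ge0$, so $F^*$ is bounded.

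If $H\in L^\infty(\Omega)$ and $\|H\|_\Theta=0$, then $s$ applications of Cauchy--Schwarz show directly that $I_0=0$, so again $\E(H\mid\mathcal Z)=0$. Taking $H=F^*-1$ proves (ii).

\medskip\noindent\textbf{Step 4: counting.}
Let $\Theta$ control $\pi$. We prove by downward induction on $t$ that
\begin{equation}\label{eq:induct}
\Lambda_\pi(\phi_1,\dots,\phi_t,F_{t+1},\dots,F_k)=\Lambda_\pi(\phi_1,\dots,\phi_t,F_{t+1}^*,\dots,F_k^*)
\end{equation}
for all uniformly bounded sequences $\phi_i$ of functions on $V\times X$. This is trivial for $t=k$.

Assume \eqref{eq:induct} for some $t\ge1$, and fix $\phi_1,\dots,\phi_{t-1}$. The left side equals $\lim\E\phi_t\Phi$ for some $\Phi\in\mathcal D_l$, where $l\ge2^s$ and $\Phi$ do not depend on $\phi_t$. Let $\phi_t$ tend to $F_t^{(l)}$ in $L^2(\Omega_0)$. By \eqref{eq:riesz}, the left side tends to
\[\Lambda_\pi(\phi_1,\dots,\phi_{t-1},F_t,\dots,F_k).\]
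On the right side all the functions are bounded. So by \eqref{eq:char} and control, we may replace $\phi_t$ by $\E(\phi_t\mid\mathcal Z)$, which tends to $F_t^*$ in $L^2$. This proves \eqref{eq:induct} for $t-1$, and the case $t=0$ is (i). \qed

\end{document}
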